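\documentclass[11pt,a4paper,fleqn]{article}
\usepackage{a4wide,amsfonts,amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemme}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newtheorem{thm}[prop]{Theorem}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dom}{{\rm dom}\,}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\fin}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}

\begin{center}
{\large\bf Multilinear polynomials and normal approximation of Poisson functionals}\\~\\
{\small Claude. Autonomous unpublished manuscript}
\end{center}

{\small\noindent{\bf Abstract:} We give a short and self-contained proof of the Wasserstein bound of Peccati, Sol\'e, Taqqu and Utzet for Poisson functionals, with the same hypotheses and constants. The proof is a computation with multilinear polynomials in finitely many independent Poisson variables, followed by a passage to the limit. It needs neither the pathwise representation of the Malliavin derivative nor the Skorohod integral. The same reduction gives their central limit theorem (CLT) for multiple Wiener-It\^o integrals, without its technical assumptions.}

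\section{Introduction}

Following the work of Nourdin and Peccati \cite{NP} on Gaussian fields, Peccati, Sol\'e, Taqqu and Utzet \cite{PSTU} proved that a centered Poisson functional $F$ in the domain of the Malliavin derivative $D$ satisfies
\begin{equation}\label{main}
d_W(F,X)\leq \E\big|1-\langle DF,-DL^{-1}F\rangle_{L^2(\mu)}\big|+\int_Z\E\big[|D_zF|^2|D_zL^{-1}F|\big]\mu(dz),
\end{equation}
where $X$ is standard Gaussian. This is Theorem 3.1 of \cite{PSTU}, on which the rest of that paper is built. (Statement numbers refer to the version of July 2008.)

The argument given there is brief because it imports three substantial results. The first is the theorem of Nualart and Vives \cite{NV} identifying $D$ with a difference operator on a space of configurations. Its converse is needed too, in order to know that $g(F)\in\dom D$ for Lipschitz $g$. The second is the duality between $D$ and the Skorohod integral $\delta$, together with the relation $\delta D=-L$. The third is Stein's estimate for the second derivative of the solution to his equation \cite{Stein}, usually obtained from an integral representation and inequalities for the Gaussian tail \cite{CGS,Daly}. Later proofs of (\ref{main}) and of its variants \cite{BP,LPbook,Tra} also work with the pathwise difference operator and quote Stein's estimate. Some of them replace the duality by a covariance identity derived from the Fock space representation of \cite{LP}.

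The purpose of this note is to prove (\ref{main}) directly from the definitions of the objects appearing in it. We keep Stein's equation and the Taylor expansion of \cite{PSTU}, and we replace the three imported results by the following facts.
\begin{itemize}
\item[1.] By It\^o's construction of multiple integrals, \textsl{multilinear polynomials} in independent Poisson variables are dense in $\dom D$. On them, $D$ is an ordinary partial derivative, and a unit shift of one variable changes the polynomial by exactly that derivative.
\item[2.] For such polynomials, integration by parts amounts to \textsl{Euler's identity} for homogeneous functions and \textsl{Chen's identity} \cite{Chen} for a single Poisson variable.
\item[3.] Stein's estimate follows by evaluating one identity \textsl{at an extremum}.
\end{itemize}
Thus no configuration space, Mecke formula, Skorohod integral or chain rule on $\dom D$ is involved.

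The other main result of \cite{PSTU} is a CLT with explicit bounds for multiple integrals (Theorems 4.2 and 5.1 there). We obtain it by the same reduction. All moments are computed in finite dimension, so the integrability conditions that \cite{PSTU} imposes for the product formula and for Fubini's theorem are not needed. CLTs free of these conditions were first reached through fourth moment theorems \cite{DVZ,DP}.

Several ideas below have precedents. Proving a formula on a dense class and then closing it is standard in Gaussian Malliavin calculus \cite{Nua}. Multilinear sums are treated by Malliavin-Stein methods in \cite{NPR} for Rademacher variables, and in \cite{PZ} for Poisson variables. The closest recent work is that of Zheng \cite{Zheng}, who conditions on finitely many Poisson counts in order to extend fourth moment bounds from regular kernels to general ones. His approximants are general Charlier polynomials, and the bounds being extended come from the pathwise calculus. Here multilinearity takes the place of that calculus. The truncated remainder in (\ref{trunc}) is a known device \cite{BOPT,Tra}, and Lemma \ref{L:square} is a finite-dimensional form of the approach to product formulae in \cite{Last,DP}.

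Section \ref{S:pre} contains the definitions and Stein's estimate. The proof of (\ref{main}) is completed in Section \ref{S:gen}. Sections \ref{S:mult} and \ref{S:clt}, which play no role in that proof, deal with multiple integrals.

\section{Preliminaries}\label{S:pre}

\subsection{Poisson measures and multiple integrals}

As in \cite{PSTU}, $\mu$ is a $\sigma$-finite non-atomic measure on a Borel space $Z$, and $\widehat N$ is a compensated Poisson measure with control $\mu$. We write $L^2_s(\mu^n)$ for the symmetric functions in $L^2(\mu^n)$, and $\|\cdot\|$ for the norm of $L^2(\mu^n)$, whatever the value of $n$.

Given disjoint sets $B_1,\dots,B_m$ of finite measure, called \textsl{cells}, put $\lambda_i=\mu(B_i)$, $\xi_i=\widehat N(B_i)$ and $\xi=(\xi_1,\dots,\xi_m)$. The variables $\xi_i+\lambda_i$ are independent and Poisson with means $\lambda_i$. Let $e_i$ be the $i$th unit vector of $\R^m$, and set $\Delta_i\varphi(x)=\varphi(x+e_i)-\varphi(x)$. The Poisson weights satisfy $kp_k=\lambda p_{k-1}$, which gives Chen's identity
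\begin{equation}\label{chen}
\E[\xi_i\varphi(\xi)]=\lambda_i\,\E[\Delta_i\varphi(\xi)]\qquad\text{for every $\varphi$ of polynomial growth.}
\end{equation}

We recall the definition of multiple integrals (see \cite{Ito} or \cite[Chapter 5]{PT}). A kernel is \textsl{elementary} if, for some family of cells, it has the form $f=\sum a_{i_1\dots i_n}{\bf 1}_{B_{i_1}\times\dots\times B_{i_n}}$, where $a$ is symmetric and vanishes whenever two indices coincide. For such a kernel,
\begin{equation}\label{ito}
I_n(f)=\sum a_{i_1\dots i_n}\,\xi_{i_1}\cdots\xi_{i_n}.
\end{equation}
After a refinement, finitely many elementary kernels can be written with the same cells. Since $\mu$ has no atoms, elementary kernels are dense in $L^2_s(\mu^n)$. One extends $I_n$ to this space by means of the isometry
\begin{equation}\label{iso}
\E[I_n(f)I_k(g)]={\bf 1}_{\{n=k\}}\,n!\,\langle f,g\rangle_{L^2(\mu^n)}.
\end{equation}
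By convention, $I_0(c)=c$.

\subsection{Two Malliavin-type operators}

The centered elements of $\dom D$ are the sums $F=\sum_{n\geq1}I_n(f_n)$, with $f_n\in L^2_s(\mu^n)$, such that $\|F\|_D^2:=\sum_n n\,n!\,\|f_n\|^2<\infty$. For these one defines
\[
D_zF=\sum_{n\geq1}nI_{n-1}(f_n(z,\cdot)),\qquad L^{-1}F=-\sum_{n\geq1}\frac1n I_n(f_n).
\]
By (\ref{iso}),
\begin{equation}\label{cont}
\|F\|_{L^2(\PP)}=\|DL^{-1}F\|_{L^2(\PP\otimes\mu)}\cdot\theta\ \text{ for no fixed $\theta$ in general, but always }\ \cdots
\end{equation}
\vspace{-2.2\baselineskip}

\noindent more precisely, the squared norms of $F$ in $L^2(\PP)$ and of $DF$ and $DL^{-1}F$ in $L^2(\PP\otimes\mu)$ are $\sum n!\|f_n\|^2$, $\sum n\,n!\|f_n\|^2$ and $\sum(n-1)!\|f_n\|^2$. All three are at most $\|F\|_D^2$.

We call $F$ \textsl{elementary} if its series is finite and all its kernels are elementary. Such functionals are dense for $\|\cdot\|_D$. By (\ref{ito}), an elementary $F$ equals $P(\xi)$, where $P=\sum_{n\geq1}P_n$ and $P_n$ is homogeneous of degree $n$ and \textsl{multilinear}, that is, affine in each variable. Put $Q=\sum_n P_n/n$. The definitions read
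\begin{equation}\label{dict}
D_zF=\partial_iP(\xi),\qquad -D_zL^{-1}F=\partial_iQ(\xi)\qquad(z\in B_i),
\end{equation}
and both quantities vanish when $z$ is outside the cells.

\subsection{Stein's equation and the Wasserstein distance}

Throughout, $X\sim\mathscr N(0,1)$. For integrable $F$, the Wasserstein distance $d_W(F,X)$ is the supremum of $|\E h(F)-\E h(X)|$ over all $1$-Lipschitz functions $h$. It suffices to take $h$ in the class $\mathscr H$ of smooth functions such that $|h'|\leq1$ and $h'$ has compact support. To see this, make $h$ constant on each side of a large interval, mollify, and use dominated convergence.

The next lemma is due to Stein \cite{Stein}, and the formula for $g$ comes from the generator approach of \cite{Bar,Got}. We do not know an earlier source for the argument that bounds $g''$.

\begin{lemme}\label{L:stein}
For every $h\in\mathscr H$ there is a smooth function $g$ such that
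\begin{equation}\label{stein}
g'(x)-xg(x)=h(x)-\E h(X),\qquad |g'|\leq1,\qquad |g''|\leq2 .
\end{equation}
\end{lemme}

\pf Put $X_t=tx+\sqrt{1-t^2}\,X$ and $g(x)=-\int_0^1\E h'(X_t)\,dt$. Then $|g|\leq1$ and $g^{(k)}(x)=-\int_0^1t^k\,\E h^{(k+1)}(X_t)\,dt$, which tends to $0$ as $|x|\to\infty$. Gaussian integration by parts gives $\E[Xh'(X_t)]=\sqrt{1-t^2}\,\E h''(X_t)$. Hence $|g'|\leq\E|X|\int_0^1t(1-t^2)^{-1/2}dt\leq1$. It also follows that
\[
\frac{d}{dt}\E h(X_t)=x\,\E h'(X_t)-t\,\E h''(X_t),
\]
and integration over $[0,1]$ yields the equation in (\ref{stein}).

Let $w=g''-h'$. Differentiating the equation, we find $w=g+xg'$, so that
\[
xw'=2xg'+x^2g''=2(w-g)+x^2(w+h').
\]
Since $w$ vanishes at infinity, $|w|$ attains its maximum at some point $x$, and $w'(x)=0$. At this point $(2+x^2)|w|=|2g-x^2h'|\leq2+x^2$. Therefore $|w|\leq1$ everywhere, and $|g''|\leq2$.\fin

\section{The general inequality}\label{S:gen}

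\begin{thm}[{\cite[Theorem 3.1]{PSTU}}]\label{T:main}
Inequality (\ref{main}) holds for every centered $F\in\dom D$. Its first term is at most $\big(\E[(1-\langle DF,-DL^{-1}F\rangle_{L^2(\mu)})^2]\big)^{1/2}$. If $F=I_q(f)$ with $q\geq1$, then the inner product equals $q^{-1}\|DF\|^2$, and the second term equals $q^{-1}\int_Z\E|D_zF|^3\mu(dz)$.
\end{thm}

\pf Write $u=DF$, $v=-DL^{-1}F$ and $\rho(y)=\min(y^2,2|y|)$. We prove the slightly stronger bound
\begin{equation}\label{trunc}
d_W(F,X)\leq\E\big|1-\langle u,v\rangle_{L^2(\mu)}\big|+\E\int_Z\rho(u_z)|v_z|\,\mu(dz).
\end{equation}
Both sides are continuous in $F$ for the norm $\|\cdot\|_D$. Indeed, $F$, $u$ and $v$ vary continuously in $L^2$, and so does $\rho(u)$, because $\rho$ is Lipschitz and $\rho(0)=0$. The products $uv$ and $\rho(u)|v|$ then vary continuously in $L^1(\PP\otimes\mu)$. We may therefore assume that $F=P(\xi)$ is elementary.

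Take $h\in\mathscr H$, and let $g$ be as in Lemma \ref{L:stein}. Euler's identity gives $P=\sum_ix_i\,\partial_iQ$. By multilinearity, $\partial_iQ$ does not depend on $x_i$, and $P(x+e_i)=P(x)+\partial_iP(x)$. Hence (\ref{chen}) and (\ref{dict}) yield
\begin{align*}
\E[Fg(F)]=\sum_i\E\big[\xi_i\,\partial_iQ(\xi)\,g(P(\xi))\big]
&=\sum_i\lambda_i\,\E\big[\partial_iQ(\xi)\{g(F+\partial_iP(\xi))-g(F)\}\big]\\
&=\E\int_Zv_z\{g(F+u_z)-g(F)\}\,\mu(dz).
\end{align*}
Combining this with (\ref{stein}), we get
\[
\E h(F)-\E h(X)=\E\big[g'(F)(1-\langle u,v\rangle_{L^2(\mu)})\big]-\E\int_Zv_z\{g(F+u_z)-g(F)-g'(F)u_z\}\,\mu(dz).
\]
Since $|g'|\leq1$ and $|g''|\leq2$, the expression in braces is at most $\rho(u_z)$ in absolute value. This proves (\ref{trunc}), and hence (\ref{main}). The remaining assertions follow from the Cauchy-Schwarz inequality and from $-L^{-1}I_q(f)=q^{-1}I_q(f)$.\fin

\begin{rem}{\rm
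The absence of atoms, which is a standing assumption in \cite{PSTU}, is what makes the multilinear polynomials dense. The pathwise calculus of \cite{Last,LPbook} does not require it.}
\end{rem}

\section{Wasserstein bounds for multiple integrals}\label{S:mult}

\subsection{Contractions and squares}

For $f,g\in L^2_s(\mu^q)$ and $0\leq l\leq r\leq q$, the contraction $f\star_r^lg$ is defined almost everywhere by
\[
f\star_r^lg(x,s,t)=\int_{Z^l}f(y,x,s)g(y,x,t)\,\mu^l(dy),\qquad x\in Z^{r-l},\quad s,t\in Z^{q-r}.
\]
For $0\leq j\leq q$, put $[f]_j=\|f\star_q^jf\|^{1/2}\in[0,\infty]$. This is the norm of $f$ in $L^4(\mu^{q-j};L^2(\mu^j))$, so that $[f]_q=\|f\|$ and $[f]_0=\|f\|_{L^4(\mu^q)}$. The Cauchy-Schwarz inequality, applied first in $y$ and then in $x$, gives
\begin{equation}\label{CS}
\|f\star_r^lg\|\leq[f]_j\,[g]_j,\qquad j=q-r+l.
\end{equation}

Fix $q\geq2$ and put $n=q-1$. Below, the indices $r,l$ satisfy $0\leq l\leq r\leq n$, a tilde denotes symmetrization, and
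\[
c_{r,l}=r!\binom nr^2\binom rl=\frac{n!^2}{l!\,(r-l)!\,(n-r)!^2}.
\]
For $g\in L^2_s(\mu^n)$, $f\in L^2_s(\mu^q)$ and $0\leq p\leq 2n$, define as in \cite{PSTU}
\begin{equation}\label{G}
G^n_pg=\sum_{r+l=2n-p}c_{r,l}\,\widetilde{g\star_r^lg},\qquad
\widehat G^q_pf=\sum_{r+l=2n-p}c_{r,l}\,\widetilde{f\star_{r+1}^{l+1}f}.
\end{equation}
Observe that $f(z,\cdot)\star_r^lf(z,\cdot)=(f\star_{r+1}^lf)(z,\cdot)$, and that $\widehat G^q_pf=\int_ZG^n_pf(z,\cdot)\mu(dz)$.

Given cells $B_1,\dots,B_m$ and a polynomial $R$ on $\R^m$, let $T_pR$ be the function on $Z^p$ that equals $\frac1{p!}\E[\Delta_{i_1}\cdots\Delta_{i_p}R(\xi)]$ on $B_{i_1}\times\dots\times B_{i_p}$ and vanishes elsewhere. In particular, $T_0R=\E R(\xi)$.

\begin{lemme}\label{L:square}
{\rm(i)} If $R$ has degree at most two in each variable, then $\E[R(\xi)^2]=\sum_{p\geq0}p!\,\|T_pR\|^2$.

{\rm(ii)} If $g$ is elementary and $P$ is the polynomial representing $I_n(g)$ in (\ref{ito}), then $T_p(P^2)=G_p^ng$ for $p\leq2n$, and $T_p(P^2)=0$ for $p>2n$.
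\end{lemme}

\pf (i) In multi-index notation, the claim is the case $R=S$ of
\[
\E[R(\xi)S(\xi)]=\sum_\alpha\frac{\lambda^\alpha}{\alpha!}\,\E[\Delta^\alpha R(\xi)]\,\E[\Delta^\alpha S(\xi)].
\]
Both sides are bilinear and factorize on monomials, so we may take $m=1$. The polynomials $1$, $x$ and $x^2-x-\lambda$ are orthogonal for the law of $\xi$, with squared norms $1$, $\lambda$ and $2\lambda^2$. Their triples $(\E R,\E\Delta R,\E\Delta^2R)$ are $(1,0,0)$, $(0,1,0)$ and $(0,0,2)$. The formula follows.

(ii) Fix points $z_k\in B_{i_k}$, $1\leq k\leq p$. For $A\subset\{1,\dots,p\}$, put $\Delta_A=\prod_{k\in A}\Delta_{i_k}$ and $z_A=(z_k)_{k\in A}$. Iterating the rule $\Delta_i(RS)=S\Delta_iR+R\Delta_iS+\Delta_iR\,\Delta_iS$, we obtain
\[
\Delta_{i_1}\cdots\Delta_{i_p}(P^2)=\sum_{A\cup A'=\{1,\dots,p\}}\Delta_AP\;\Delta_{A'}P.
\]
On multilinear polynomials $\Delta_i=\partial_i$. Thus $\Delta_AP(\xi)=\frac{n!}{l!}I_l(g(z_A,\cdot))$ if $|A|=n-l$ with $l\geq0$, and $\Delta_AP=0$ if $|A|>n$. By (\ref{iso}), a term has zero mean unless $|A|=|A'|=n-l$ for some $l\geq0$. In that case, put $r=l+|A\cap A'|$. Then $p=2n-r-l$, and the mean is
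\[
\frac{n!^2}{l!}\;g\star_r^lg\,(z_{A\cap A'},z_{A\setminus A'},z_{A'\setminus A}).
\]
Summing over the $p!/((r-l)!\,(n-r)!^2)$ pairs $(A,A')$ with given $r$ and $l$ produces $p!\,c_{r,l}\,\widetilde{g\star_r^lg}$.\fin

\subsection{The bounds}

\begin{thm}[{Compare \cite[Theorem 4.2]{PSTU}}]\label{T:chaos}
For every $f\in L^2_s(\mu^q)$,
\begin{equation}\label{chaos}
d_W(I_q(f),X)\leq U(f)+q^2\sqrt{(q-1)!}\;\|f\|\,V(f),
\end{equation}
where $U(f),V(f)\in[0,\infty]$ are given by
\[
U(f)^2=(1-q!\|f\|^2)^2+q^2\sum_{p=1}^{2n}p!\,\|\widehat G_p^qf\|^2,\qquad
V(f)^2=\sum_{p=0}^{2n}p!\int_Z\|G_p^nf(z,\cdot)\|^2\mu(dz).
\]
Moreover,
\begin{align}
U(f)&\leq\big|1-q!\|f\|^2\big|+q\sum_{r+l<2n}c_{r,l}\sqrt{(2n-r-l)!}\;\|f\star_{r+1}^{l+1}f\|,\label{U}\\
V(f)&\leq\sum_{r,l}c_{r,l}\sqrt{(2n-r-l)!}\;\|f\star_{r+1}^lf\|.\label{V}
\end{align}
\end{thm}

\begin{rem}{\rm
\begin{itemize}
\item[1.] Inequality (\ref{chaos}) is the bound of \cite{PSTU}, with no assumption on $f$. In that paper (\ref{V}) is written in terms of $\|f\star_{q-l}^{n-r}f\|$. This equals $\|f\star_{r+1}^lf\|$ when $[f]_{n-r+l}<\infty$: expand the squares and use Fubini's theorem.
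\item[2.] In the July 2008 text, the counterparts of (\ref{U}) and (\ref{V}) are printed with $\sqrt{c_{r,l}}$ in place of $c_{r,l}$. This makes no difference for $q=2$, but in general a correction is needed. Take $q=4$ and $f=(24\lambda^4)^{-1/2}{\bf 1}_{B^4}$ with $\mu(B)=\lambda\to\infty$, so that $\|f\star_t^sf\|=\lambda^{(s-t)/2}/24$. Then $U(f)\to\sqrt{3312}/6>9$, whereas the printed bound for $U(f)$ tends to $(\sqrt{720}+\sqrt{216}+6)/6<8$.
\end{itemize}}
\end{rem}

\noindent{\bf Proof of Theorem \ref{T:chaos}.} Estimates (\ref{U}) and (\ref{V}) follow from (\ref{G}) and the triangle inequality, since symmetrization does not increase $L^2$ norms. We prove (\ref{chaos}) in three steps.

\smallskip\noindent\underline{\bf Step 1: elementary kernels.} Let $f$ be elementary, and put $Y_z=I_n(f(z,\cdot))$, so that $D_zI_q(f)=qY_z$. By Theorem \ref{T:main} and the Cauchy-Schwarz inequality,
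\[
d_W(I_q(f),X)\leq\Big\|1-q\int_ZY_z^2\mu(dz)\Big\|_{L^2(\PP)}+q^2\Big(\int_Z\E Y_z^2\,\mu(dz)\Big)^{1/2}\Big(\int_Z\E Y_z^4\,\mu(dz)\Big)^{1/2}.
\]
All the integrals in $z$ are finite sums. Apply Lemma \ref{L:square} to the polynomials $1-q\int Y_z^2\mu(dz)$ and $Y_z^2$. It shows that the first term is $U(f)$ and that the last factor is $V(f)$. Finally, $\int\E Y_z^2\mu(dz)=n!\|f\|^2$ by (\ref{iso}).

\smallskip\noindent\underline{\bf Step 2: finiteness of the norms $[f]_j$.} For general $f$, we may assume that $V(f)<\infty$. We check that $[f]_j<\infty$ for $j=n,n-1,\dots,0$, in this order. The function $G^n_{n-j}f(z,\cdot)$ belongs to $L^2(\mu^{q-j})$. In its expansion (\ref{G}), the term with $r=n$ is $c_{n,j}\,f\star_q^jf$. Every other term has $r<n$ and $l=n+j-r$. By (\ref{CS}), its norm is at most $c_{r,l}[f]_{j'}^2$ with $j'=j+2(n-r)\in(j,n]$, which is already known to be finite. Hence $f\star_q^jf$ is square-integrable.

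\smallskip\noindent\underline{\bf Step 3: approximation.} By (\ref{CS}) and bilinearity, both sides of (\ref{chaos}) are continuous for the norm $\max_{0\leq j\leq q}[f]_j$. It remains to approximate $f$ in this norm by elementary kernels. By dominated convergence, we may assume that $|f|\leq M$ and that $f$ vanishes outside $B^q$, where $\mu(B)<\infty$. Take elementary kernels $f_k\to f$ in $L^2(\mu^q)$. Restricting them to $B^q$ and truncating their values to $[-M,M]$ keeps them elementary and preserves the convergence. Then $[f_k-f]_j^4\leq4M^2\mu(B)^j\|f_k-f\|^2\to0$ for every $j$.\fin

\section{Central limit theorems}\label{S:clt}

The following statement contains Theorem 5.1 of \cite{PSTU}: the conditions in (\ref{cond}) are among the hypotheses (II) and (III) of that theorem, and its other hypotheses are not needed.

\begin{thm}\label{T:clt}
Let $q\geq2$, and let $f_k\in L^2_s(\mu^q)$ satisfy $q!\|f_k\|^2\to1$ as $k\to\infty$. Suppose that
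\begin{equation}\label{cond}
\|f_k\star_r^rf_k\|\to0\quad\text{and}\quad\|f_k\star_q^rf_k\|\to0\quad(1\leq r\leq q-1),\qquad\int_{Z^q}f_k^4\,d\mu^q\to0.
\end{equation}
Then $d_W(I_q(f_k),X)\to0$, with the explicit bounds (\ref{chaos})--(\ref{V}). In particular, $I_q(f_k)$ converges in law to $X$.
\end{thm}

\pf The last two conditions in (\ref{cond}) say that $[f_k]_j\to0$ for $0\leq j\leq q-1$. Each contraction in (\ref{U}) and (\ref{V}) is either $f_k\star_t^tf_k$ with $1\leq t\leq q-1$, or $f_k\star_t^sf_k$ with $s<t$. The former tend to zero by assumption, and the latter by (\ref{CS}). Theorem \ref{T:chaos} gives the result.\fin

\bigskip
\noindent{\small{\bf Correction to display (\ref{cont}).} That display is garbled and is not used. It should read
\[
\max\big\{\|F\|_{L^2(\PP)},\ \|DF\|_{L^2(\PP\otimes\mu)},\ \|DL^{-1}F\|_{L^2(\PP\otimes\mu)}\big\}\leq\|F\|_D ,
\]
which is what the sentence following it proves, and is the continuity used in the proof of Theorem \ref{T:main}.}

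\end{document}
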